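\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\def\J{\mathscr J}
\def\til#1{\widetilde{#1}}
\def\p{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[The quiver of a right regular band of groups]{A short computation of
the quiver of a right regular band of groups and of Hsiao's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Margolis and Steinberg
describing the quiver of a right regular band of groups. The extensions between
two simple modules are all obtained from a single one, built from a permutation
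module, because two nested complements of a subspace must coincide. Their
description of the quiver of Hsiao's algebra follows.
\end{abstract}
\maketitle

\section{Introduction}
Left and right regular bands came to the attention of representation theorists
through random walks on hyperplane arrangements and Solomon's descent
algebra~\cite{BHR,Brown}, and the quivers of their algebras were found by
Saliola~\cite{Saliola}. Subgroups appear when the symmetric group is replaced by
a wreath product $G\wr S_n$: Hsiao's model $\Sigma_n^G$ for the
Mantaci-Reutenauer algebra~\cite{Hsiao} is a left regular band of groups.
Margolis and Steinberg determined the quiver of every right regular band of
groups in good characteristic, up to decomposing group
representations~\cite[Theorem~5.15]{MS}, and deduced the quiver of Hsiao's
algebra~\cite[Theorem~6.3]{MS}. Our purpose is to prove these two theorems by
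elementary means.

The original proof uses strong idempotent ideals, the Eckmann-Shapiro lemma and
a criterion for directedness in terms of sandwich matrices, after which a
quotient of the radical of a projective module has to be identified. The same
authors later treated larger classes of monoids, first by analyzing derivations
modulo inner derivations~\cite{DO} and then by constructing projective
indecomposables~\cite{Proj}. The most conceptual treatment known to us is
Steinberg's~\cite[Theorem~2.5]{TopII}, extending~\cite{MSS}. It expresses
$\Ext^1$, in any characteristic, through the reduced homology of a poset. Its
proof uses classifying spaces and the five-term sequence of a spectral
sequence~\cite{TopI}, along with homological results from~\cite{MS}. For bands
there is also a recent direct calculation of the radical modulo its square, by
means of lifted idempotents~\cite{Bands}.

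Our proof rests on one observation. Suppose that $W$ is a module for a monoid
$T$, that $V$ is a submodule, and that the elements of an ideal $I$ annihilate
$V$ and act bijectively on $W/V$. Then $Wx$ is a vector space complement to $V$
for each $x\in I$. Nested complements are equal, so $Wtx=Wx$ for all $t\in T$.
Thus $W$ carries a family of complements indexed by a $T$-set that does not
depend on $W$, and this exhibits a universal extension. We need no projective
modules, radicals, cocycles or topology, and from homological algebra only the
connecting map into $\Ext^1$.

What is new here is the proof; the formulas are known. Theorem~\ref{ext} is the
degree one part of Steinberg's theorem, and Proposition~\ref{universal} is a
version of~\cite[Corollary~4.11]{TopI}. The closest elementary precursor is the
argument of Khovanov, Sitaraman and Tubbenhauer~\cite[Lemma~2B.5]{KST}, who use
an equivalence relation of the same kind on the non-units to study extensions
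between the two one-dimensional trivial modules of a monoid. From~\cite{MS} we
borrow the ideas of passing to the interval between two $\J$-classes and, for
Hsiao's monoid, of interchanging adjacent blocks. No result of these papers is
assumed. The theorems of~\cite{MS} on directedness and Cartan invariants are not
needed, and we do not reprove them.

\section{Preliminaries}
Throughout, $k$ is a field and $\otimes$ means $\otimes_k$. Modules are right
modules, except in Section~\ref{hsiao}. A monoid acts diagonally on a tensor
product of its modules. When $k$ is algebraically closed, the \emph{quiver} of a
finite dimensional $k$-algebra $A$ has a vertex for each isomorphism class of
simple modules and $\dim\Ext^1_A(U,V)$ arrows from $U$ to $V$.

We regard $\Ext^1_A(U,V)$ as the space of equivalence classes of extensions
\begin{equation}\label{extension}
0\longrightarrow V\longrightarrow W\xrightarrow{\ \pi\ }U\longrightarrow 0.
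\end{equation}
A short exact sequence $0\to K\to F\to U\to 0$ gives an exact sequence
\[\Hom_A(F,V)\longrightarrow\Hom_A(K,V)\xrightarrow{\ \delta\ }\Ext^1_A(U,V),\]
in which $\delta$ is given by pushout. If some homomorphism $\p\colon F\to W$
commutes with the projections to $U$, then the class of \eqref{extension} is
$\delta(\p|_K)$. See~\cite[Chapter~III]{MacLane}.

Let $S$ be a finite monoid. We write $E(S)$ for its set of idempotents,
$s^\omega$ for the idempotent positive power of $s\in S$, and $G_e$ for the
group of units of $eSe$, where $e\in E(S)$. The groups $G_e$ are the
\emph{maximal subgroups} of $S$. In a finite monoid, $s$ is a unit exactly when
$s^\omega=1$, and a product is a unit exactly when both factors are. A
\emph{$\J$-class} is the set of generators of a principal two-sided ideal. The
monoid is \emph{regular} if $s\in sSs$ for all $s\in S$.

\section{A universal extension}\label{univsec}
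Let $T$ be a monoid and $I$ a non-empty two-sided ideal of $T$. Let $\sim$ be
the least equivalence relation on $I$ such that
\[tx\sim x\qquad (t\in T,\ x\in I).\]
Put $C=I/{\sim}$ and write $[x]$ for the class of $x$. Right multiplication
preserves the generating pairs of $\sim$, so $T$ acts on $C$ by $[x]t=[xt]$.
Let $D$ be the submodule of $kC$ consisting of the vectors whose coefficients
sum to zero. For $x,y\in I$ we have $[x]y=[y]$, and hence $I$ annihilates $D$.

\begin{Prop}\label{universal}
Let $U,V$ be $kT$-modules such that every element of $I$ acts bijectively on $U$
and as zero on $V$. Then
\[\Ext^1_{kT}(U,V)\cong\Hom_{kT}(U\otimes D,V).\]
\end{Prop}
\begin{proof}
We show that the connecting map $\delta$ of the exact sequence
\[0\longrightarrow U\otimes D\longrightarrow U\otimes kC\longrightarrow
U\longrightarrow 0\]
is bijective; here the surjection is $u\otimes c\mapsto u$ for $c\in C$. For
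$x\in I$ we have $U\otimes[x]=(U\otimes[x])x$, whereas $Vx=0$. Hence
$\Hom_{kT}(U\otimes kC,V)=0$ and $\delta$ is injective.

Now take an extension \eqref{extension}, and let $x\in I$. Then $\pi$ maps the
subspace $Wx$ bijectively to $U$. Indeed, $\pi(Wx)=Ux=U$; and if $\pi(wx)=0$,
then $\pi(w)=0$, so that $w\in V$ and $wx=0$. For $t\in T$ the same holds for
$Wtx$, and since $Wtx\subseteq Wx$ we get $Wtx=Wx$. Thus $Wx$ depends only on
$c=[x]$. Call it $W_c$, and note that $W_ct=W_{ct}$.

Define a linear map $\p\colon U\otimes kC\to W$ by letting $\p(u\otimes c)$ be
the unique lift of $u$ in $W_c$. Then $\p(u\otimes c)t$ is a lift of $ut$ in
$W_{ct}$, so it equals $\p(ut\otimes ct)$. Therefore $\p$ is a homomorphism
commuting with the projections to $U$, and the class of \eqref{extension} lies
in the image of $\delta$.
\end{proof}

\begin{Rmk}
The set $C$ can be identified with the set of connected components of the poset
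of principal left ideals of $T$ contained in $I$. So $D$ is the reduced homology
of this poset in degree zero, which is the form it takes, with left and right
reversed, in~\cite{TopI,TopII}.
\end{Rmk}

\section{Right regular bands of groups}\label{rrbg}
In this section $S$ is a finite monoid that is a \emph{right regular band of
groups} in the sense of~\cite{MS}: it is regular and its right ideals are
two-sided. (In~\cite{TopII} such a monoid is called regular right duo.) Write
$s\leq t$ if $s\in tS$, and $s<t$ if in addition $t\nleq s$. As $tS=StS$, the
classes of this preorder are the $\J$-classes.

\subsection{The structure of right regular bands of groups}
We begin with some standard identities.

\begin{Lemma}\label{structure}
Let $s,t\in S$ and $e\in E(S)$.
\begin{enumerate}
\item $ese=se$. Hence $s\mapsto se$ is a homomorphism of $S$ onto $Se=eSe$, and
a product of idempotents is idempotent.
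\item $s^\omega s=s=ss^\omega$.
\item The conditions $s\geq e$, $s^\omega e=e$ and $se\in G_e$ are equivalent.
\item $st\geq e$ if and only if $s\geq e$ and $t\geq e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $eS$ is two-sided, $se\in eS$, which gives (1). Since
$s\in sSs\subseteq s^2S$, we have $sS=s^2S=\cdots=s^\omega S$. This gives (2)
and the first equivalence in (3). The second holds because
$s^\omega e=(se)^\omega$ by (1). Finally, $ste=(se)(te)$ is a unit of $eSe$ if
and only if $se$ and $te$ are, so (4) follows from (3).
\end{proof}

For idempotents $e\leq f$, put
\[T_{e,f}=\{s\in Sf\mid s\geq e\}.\]
By Lemma~\ref{structure}, this is a monoid with identity $f$ and group of units
$G_f$, and $T_{e,e}=G_e$. By the same lemma,
\[s\longmapsto\begin{cases}sf & s\geq e\\ 0&\text{otherwise}\end{cases}\]
defines an algebra homomorphism $kS\to kT_{e,f}$ that fixes $T_{e,f}$. Through
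this surjection we view the $kT_{e,f}$-modules as a full subcategory of the
$kS$-modules.

\begin{Lemma}\label{inflate}
A $kS$-module is a $kT_{e,f}$-module if and only if $f$ acts on it as the
identity and each idempotent $b\ngeq e$ acts as zero. Moreover,
$\Ext^1_{kS}(U,V)\cong\Ext^1_{kT_{e,f}}(U,V)$ for all $kT_{e,f}$-modules $U,V$.
\end{Lemma}
\begin{proof}
The conditions are clearly necessary. If they hold, then every $s$ acts as $sf$
does, and if $s\ngeq e$, then $s^\omega\ngeq e$ and so $s=s^\omega s$ acts as
zero. Thus they are sufficient.

An idempotent of $kS$ that annihilates both ends of a short exact sequence acts
on the middle term with square zero, and hence as zero. Applied to $1-f$ and to
the idempotents $b\ngeq e$, this shows that every extension of
$kT_{e,f}$-modules over $kS$ is already an extension over $kT_{e,f}$.
\end{proof}

\subsection{The simple modules}
Taking $f=e$ above makes each $kG_e$-module $U$ into a $kS$-module $\til U$, on
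which $s$ acts as $se\in G_e$ if $s\geq e$, and as zero otherwise. If $U\neq0$,
then the $\J$-class of $e$ is the least one that does not annihilate $\til U$;
it is called the \emph{apex} of $\til U$. Any idempotent $e'$ of the apex acts
as $e'e=e$, so by Lemma~\ref{inflate} the module $\til U$ also comes from
$G_{e'}$. We may therefore choose $e$ freely within the apex. The following is a
case of the Clifford-Munn-Ponizovsky theorem~\cite[Chapter~5]{Book}.

\begin{Prop}\label{simples}
Let $e$ range over a set of idempotent representatives of the $\J$-classes, and
$U$ over the simple $kG_e$-modules up to isomorphism. Then $\til U$ ranges,
without repetition, over the simple $kS$-modules up to isomorphism.
\end{Prop}
\begin{proof}
The modules $U$ and $\til U$ have the same submodules. There is no repetition,
since $\til U$ determines its apex and restricts to $U$ on $G_e$.

Let $L$ be a simple $kS$-module. The kernel of $b\in E(S)$ on $L$ is a submodule
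because $sb=bsb$, so $b$ acts as zero or as the identity. Let $e$ be minimal
among the idempotents acting as the identity. If $b$ is another such idempotent,
then so is $eb\leq e$, whence $e\leq eb\leq b$. By Lemma~\ref{inflate}, $L$ is a
$kG_e$-module.
\end{proof}

\subsection{The quiver of a right regular band of groups}
Fix $e,f\in E(S)$ and put $H=G_e$ and $G=G_f$. When $e<f$, let $T=T_{e,f}$ and
$I=T\setminus G$. Then $I$ is an ideal of $T$ containing $ef$, and we form $C$
and $D$ as in Section~\ref{univsec}.

\begin{Thm}\label{ext}
Let $k$ be any field, $U$ a $kH$-module and $V$ a $kG$-module.
\begin{enumerate}
\item If $e\nleq f$, then $\Ext^1_{kS}(\til U,\til V)=0$.
\item If $e=f$, then $\Ext^1_{kS}(\til U,\til V)\cong\Ext^1_{kG}(U,V)$.
\item If $e<f$, then $\Ext^1_{kS}(\til U,\til V)\cong\Hom_{kG}(U\otimes D,V)$,
where $g\in G$ acts on $U$ as $ge$.
\end{enumerate}
\end{Thm}
\begin{proof}
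For (1), let $0\to\til V\to W\to\til U\to0$ be exact. Since $f$ annihilates
$\til U$ and fixes $\til V$, the map $w\mapsto wf$ is a projection of $W$ onto
$\til V$. It is $kS$-linear, as $wsf=(wfs)f=wfs$. So the sequence splits.

Part (2) is Lemma~\ref{inflate}. In (3), that lemma allows us to work over $kT$.
An element $x\in I$ acts on $\til U$ as $xe\in H$, hence bijectively, and it
annihilates $\til V$ because $xf=x\notin G$. Proposition~\ref{universal} gives
\[\Ext^1_{kS}(\til U,\til V)\cong\Hom_{kT}(\til U\otimes D,\til V).\]
Both $\til U\otimes D$ and $\til V$ are annihilated by $I$, so the $kT$-linear
maps between them are just the $kG$-linear ones.
\end{proof}

This determines the quiver. It remains to translate the answer into the terms
of~\cite{MS}. Let $e<f$. The idempotent $ef$ lies in the $\J$-class of $e$, so
we may assume that $e=ef$. Then $e\in T$ and $Te=H$. Put $J=eT\subseteq I$. This
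is an ideal of $T$ since $te=ete$, and it is the minimal ideal since every
non-empty ideal meets the group $Te$. For $x,x'\in J$, write $x\smallsmile x'$
if $xe=x'e$ and some $w\in I\setminus J$ satisfies $xw=x$ and $x'w=x'$. Let
$\approx$ be the least equivalence relation on $J$ containing $\smallsmile$, and
put $X=J/{\approx}$.

\begin{Lemma}\label{product}
The map $\theta\colon J\to H\times C$ given by $\theta(x)=(xe,[x])$ induces a
bijection $X\to H\times C$.
\end{Lemma}
\begin{proof}
If $x\smallsmile x'$ by way of $w$, then $x=xw\sim w\sim x'w=x'$. So $\theta$ is
constant on $\approx$-classes. For $h\in H$ and $y\in I$ we have
$\theta(hy^\omega)=(h,[y])$, so $\theta$ is onto.

Each $x\in J$ equals $(xe)x^\omega$, because $ex=x$. For injectivity it is
therefore enough to show that the $\approx$-class of $hy^\omega$ depends only on
$h$ and $[y]$, that is, $hy^\omega\approx h(ty)^\omega$ for all $t\in T$. Put
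$w=y^\omega\in I$. If $z$ is either of these two elements, then $ze=h$ and
$zw=z$. When $w\notin J$, this says that they are related by $\smallsmile$. When
$w\in J$ they are equal, since $z=zw=zew=hw$.
\end{proof}

For $h\in H$, $x\in J$ and $g\in G$ we have $\theta(hxg)=(h(xe)(ge),[x]g)$. Thus
multiplication makes $kX$ a $kH$-$kG$-bimodule isomorphic to $kH\otimes kC$,
where $H$ acts on the first factor and $G$ acts diagonally. Let $M$ be the
kernel of the map $kX\to kH$ induced by $x\mapsto xe$. It corresponds to
$kH\otimes D$, and so for every $kH$-module $U$ there is an isomorphism of
$kG$-modules
\begin{equation}\label{compare}
U\otimes_{kH}M\cong U\otimes D.
\end{equation}
We can now prove~\cite[Theorem~5.15]{MS}, together with the reductions that
precede it there.

\begin{Thm}[Margolis-Steinberg]\label{main}
Let $k$ be algebraically closed, of characteristic not dividing the order of any
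maximal subgroup of $S$. The vertices of the quiver of $kS$ are the modules of
Proposition~\ref{simples}. Let $U$ be a simple $kG_e$-module and $V$ a simple
$kG_f$-module. There are no arrows from $\til U$ to $\til V$ unless $e<f$. In
that case, with $e$ chosen in its $\J$-class so that $e=ef$, the number of
arrows is the multiplicity of $V$ in the $kG$-module $U\otimes_{kH}M$.
\end{Thm}
\begin{proof}
If the apexes coincide, we may take $e=f$. As $kG$ is semisimple, parts (1) and
(2) of Theorem~\ref{ext} give the vanishing statement. If $e<f$, then by part
(3) and \eqref{compare} the number of arrows is
$\dim\Hom_{kG}(U\otimes_{kH}M,V)$, which is the stated multiplicity by Schur's
lemma.
\end{proof}

\section{Examples}

\subsection{Right regular bands}
When every element of $S$ is idempotent, the maximal subgroups are trivial and
the vertices of the quiver are the $\J$-classes. For $e<f$, the number of arrows
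from the class of $e$ to the class of $f$ is $\dim D=|C|-1$. This case is due to
Saliola~\cite{Saliola}.

\subsection{Hsiao's algebra}\label{hsiao}
Now let $G$ denote an arbitrary finite group, and let $n\geq1$. An element of
Hsiao's monoid $\Sigma=\Sigma_n^G$ is a sequence
$((P_1,g_1),\ldots,(P_r,g_r))$, where the $P_i$ are the blocks of a partition of
$\{1,\ldots,n\}$ and the \emph{labels} $g_i$ lie in $G$. To multiply it on the
right by $((Q_1,h_1),\ldots,(Q_s,h_s))$, list the pairs $(P_i\cap Q_j,g_ih_j)$
with $P_i\cap Q_j\neq\emptyset$ in the lexicographic order of $(i,j)$.

The following facts are read off from this rule. The idempotents are the
elements with all labels trivial; we identify them with ordered partitions. One
obtains $x^\omega$ from $x$ by making its labels trivial, and $x^\omega x=x$ and
$xyx^\omega=xy$. Hence $\Sigma$ is regular and its left ideals are two-sided. As
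in~\cite{MS}, we use \emph{left} modules for $\Sigma$, so that
Sections~\ref{univsec} and~\ref{rrbg} apply with all products reversed. Thus
$x\leq y$ now means $x\in\Sigma y$, which holds exactly when the partition
underlying $x$ refines the one underlying $y$. For an idempotent $f$, the
elements of $f\Sigma$ arise by splitting each block of $f$ into a run of
consecutive blocks and choosing labels. The group $G_f$ consists of the
labellings of $f$, and is a product of copies of $G$, one for each block.

Let $k$ be algebraically closed, of characteristic not dividing $|G|$, and let
$\Irr(G)$ be the set of isomorphism classes of simple $kG$-modules. An
\emph{$\Irr(G)$-labelled partition} is a set
$P=\{(P_1,V_1),\ldots,(P_r,V_r)\}$, where the $P_i$ form a partition of
$\{1,\ldots,n\}$ and $V_i\in\Irr(G)$. Associate to it the module
$V_P=V_1\otimes\cdots\otimes V_r$. If each $P_i$ lies in a block of
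$x\in\Sigma$, then $x$ acts on the factor $V_i$ by the label of that block;
otherwise $x$ acts as zero. The simple $kG^r$-modules are the outer tensor
products of simple $kG$-modules, so by Proposition~\ref{simples} the $V_P$ are
the simple $k\Sigma$-modules, each occurring once. The next result
is~\cite[Theorem~6.3]{MS}.

\begin{Thm}[Margolis-Steinberg]
The vertices of the quiver of $k\Sigma_n^G$ are the $\Irr(G)$-labelled
partitions. If $Q$ is obtained from $P$ by replacing two distinct pairs
$(P_i,V_i)$ and $(P_j,V_j)$ with a single pair $(P_i\cup P_j,U)$, then the
number of arrows from $P$ to $Q$ is the multiplicity of $U$ in the $kG$-module
$V_i\otimes V_j$. There are no other arrows.
\end{Thm}
\begin{proof}
Let $P,Q$ be vertices with underlying partitions $\mathscr P,\mathscr Q$. By
Theorem~\ref{main} we may assume that $\mathscr P$ strictly refines
$\mathscr Q$. Fix an ordering $f$ of $\mathscr Q$, call an ordering of
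$\mathscr P$ \emph{admissible} if it lies in $f\Sigma$, and let $e$ be one such.
Here $T=\{x\in f\Sigma\mid x\geq e\}$, the ideal $I$ is $T\setminus G_f$, and
$\sim$ is generated by $xt\sim x$. Every class in $C$ contains an admissible
ordering, since $x\sim x^\omega e$ for $x\in I$.

Suppose that $|\mathscr P|\geq|\mathscr Q|+2$. One can pass between any two
admissible orderings by repeatedly interchanging two adjacent blocks that lie in
the same block of $f$. If $a,a'$ differ by one such interchange, let $w\in T$ be
the idempotent obtained by merging the two blocks. It has more blocks than $f$,
so $w\in I$, and $a=wa\sim w\sim wa'=a'$. Hence $|C|=1$ and $D=0$. By
Theorem~\ref{ext}(3) there are no arrows from $P$ to $Q$.

Otherwise $\mathscr Q$ arises from $\mathscr P$ by merging two blocks $P_i$ and
$P_j$. There are then two admissible orderings, and $I$ consists of their
labellings. Multiplying an element of $I$ on the right by an element of $T$, or
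on the left by an element of $G_f$, changes only its labels. So $C$ has two
points, both fixed by $G_f$, and $D$ is the trivial $kG_f$-module. By
Theorem~\ref{ext}(3), the number of arrows is $\dim\Hom_{kG_f}(V_P,V_Q)$. As a
$kG_f$-module, $V_P$ is the outer tensor product of the $kG$-module
$V_i\otimes V_j$, placed at the block $P_i\cup P_j$, with the modules $V_m$ for
$m\neq i,j$. Decomposing $V_i\otimes V_j$ into simple modules gives the result.
\end{proof}

\end{document}
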